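\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Proper pushforwards on algebraic stacks via Chow's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Schmitt and Skowera extended the pushforward on Kresch's Chow groups from projective to proper morphisms. We give a direct construction, in the same generality, which uses neither restricted nor higher Chow groups. It rests on Chow's lemma for algebraic stacks, of which we include a short proof. As an application, we recover the calculus of tautological classes on the stacks of prestable curves without operational Chow groups.

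\medskip
\noindent 2020 Mathematics Subject Classification: 14C15 (Primary), 14C17, 14H10 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M_{g,n}$ be the moduli stack of prestable curves. Its tautological classes are built using pushforward along the universal curve, which is proper but in general not projective. On the other hand, the definition of Kresch's Chow groups \cite{Kre} only provides pushforwards along projective morphisms. This gap was closed by Bae and Schmitt in an appendix written with Skowera \cite[Appendix B]{BS}. The purpose of this paper is to give a simpler proof of their theorem.

\subsection*{Proper pushforwards}

We work over an arbitrary field $k$. The following is \cite[Theorem 1.1]{BS}.

\begin{theorem}[see Theorem \ref{thm:main} and Proposition \ref{prop:properties}]\label{thm:intro}
Let $f\colon X\to Y$ be a proper morphism of algebraic stacks, where $Y$ is stratified by global quotient stacks. For every $d$ there is a pushforward
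\begin{align*}
f_*&\colon \CH_d(X,\ZZ)\to\CH_d(Y,\ZZ)&&\text{if $f$ is representable,}\\
f_*&\colon \CH_d(X,\QQ)\to\CH_d(Y,\QQ)&&\text{if $f$ is of relative Deligne--Mumford type.}
\end{align*}
These maps extend the projective pushforward and the pushforward of cycles. They are functorial, and they commute with flat pullbacks and refined Gysin pullbacks.
\end{theorem}

The construction is explicit. By the splitting principle, $\CH_*(X)$ is generated by the images of the classes
\[
c_1(L_1)\cdots c_1(L_r)\cap[T],
\]
where $T$ is integral and projective over $X$, and the $L_i$ are line bundles on $T$. If $f$ is representable, Chow's lemma replaces $T$ by a birational model which is projective over $Y$. The same expression then defines a class on $Y$. If $f$ is of Deligne--Mumford type, we first pass to the relative coarse space of $T$, to which powers of the $L_i$ descend. The relations defining $\CH_*(X)$ can be checked by hand, and all compatibilities follow from one uniqueness statement.

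\subsection*{Tautological rings}

Let $\M_{g,n,a}$ be the stack of prestable curves with values in a semigroup \cite{Cos}, where $(g,n)\neq(1,0)$. Following \cite{BS}, let $\mathrm R^*(\M_{g,n,a})$ be the smallest system of unital $\QQ$-subalgebras of the Chow rings that is preserved by gluing and forgetful pushforwards. The generators above also shorten the proof of \cite[Theorem 1.4]{BS}.

\begin{theorem}[see Section \ref{sec:taut}]\label{thm:taut}
The decorated strata classes $[\Gamma,\alpha]$ span $\mathrm R^*(\M_{g,n,a})$. Their products, and their pushforwards and pullbacks under gluing and forgetful maps, are explicit linear combinations of such classes.
\end{theorem}

\subsection*{Relations to other work}

The proof in \cite{BS} introduces restricted Chow groups $\CH^f_*(X)$, which can be pushed forward, and shows that they equal $\CH_*(X)$. For this it needs Kresch's first higher Chow groups and their homotopy properties, restricted versions of those groups, and a second construction of the connecting homomorphism and the extended excision sequence of \cite[Section 4]{Kre}. Our construction needs none of these. Apart from basic intersection theory, it uses two classical results: proper modifications of schemes are dominated by blow-ups \cite{RG}, and separated Deligne--Mumford stacks have coarse spaces \cite{KM}.

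Over a perfect field, Khan \cite{Kha} identifies Kresch's groups with motivic Borel--Moore homology, where pushforwards come from the six operations. Cela and Iribar L\'opez \cite{CI} take the pushforward from \cite{BS} and use flatification and envelopes to compare bivariant theories.

Passing from projective to proper morphisms by Chow's lemma is an old idea, see \cite[Section 18.3]{Ful}. Lemma \ref{lem:resolve} is due to Rydh, who deduces it and a general Chow lemma from his flatification theorem \cite[Section 3]{Ryd}. We derive it from the case of schemes. Like Rydh we work one stratum at a time, and the ideals we blow up are the coefficient ideals of \cite[Expos\'e VIII, Section 6]{SGA3}. Lemma \ref{lem:generic} adapts Sumihiro's argument for the equivariant Chow lemma \cite{Sum}. Cycles decorated with line bundles are familiar from algebraic cobordism \cite{LM}. The combinatorics in Section \ref{sec:taut} is that of \cite{AC,GP}, as adapted in \cite{BS}. There our only change is that Lemma \ref{lem:formal} replaces the operational theory of \cite[Appendix C]{BS}.

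\subsection*{Structure of the paper}

Section \ref{sec:def} recalls what we need about cycles and Chow groups. We prove Chow's lemma in Section \ref{sec:chow}, Theorem \ref{thm:intro} in Section \ref{sec:push}, and Theorem \ref{thm:taut} in Section \ref{sec:taut}.

\section{Definitions and terminology}\label{sec:def}

Unless stated otherwise, stacks are algebraic and of finite type over $k$, as in \cite{Kre}. We call a stack \emph{stratified} if it is stratified by global quotient stacks. This is equivalent to having affine stabilizers \cite[Proposition 3.5.9]{Kre}, so a stack of relative Deligne--Mumford type over a stratified stack is stratified.

Quasi-coherent sheaves are unions of their coherent subsheaves, and coherent sheaves extend from open substacks \cite[15.4, 15.5]{LMB}. A morphism is \emph{projective} if it factors through a closed immersion into the projectivization of a coherent sheaf. Such morphisms are closed under composition. If $T'$ is projective over $Y$ and $T$ is separated and representable over $Y$, then every $Y$-morphism $T'\to T$ is projective, since its graph is closed.

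We treat the two cases of Theorem \ref{thm:intro} together. Cycles and Chow groups have coefficients in $\Lambda$, where either
\begin{itemize}
\item $\Lambda=\ZZ$, and \emph{admissible} means proper and representable, or
\item $\Lambda=\QQ$, and \emph{admissible} means proper and of relative Deligne--Mumford type.
\end{itemize}
Every $Y$-morphism between admissible $Y$-stacks is admissible.

\subsection{Cycles}

Let $Z(T)$ be the free $\Lambda$-module on the integral closed substacks of $T$. Cycles form a sheaf in the smooth topology. Hence the pushforward of cycles on algebraic spaces and Deligne--Mumford stacks (\cite[Chapter 1]{Ful}, \cite[Section 3]{Vis}) extends to admissible morphisms. It is functorial and commutes with flat pullback. If $p\colon W\to V$ is an admissible surjection of integral stacks and $s$ is a nonzero rational section of a line bundle on $V$, then
\begin{equation}\label{eq:div}
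p_*[W]=\deg(p)[V],\qquad p_*\dv(p^*s)=\deg(p)\dv(s).
\end{equation}
The first equation defines $\deg(p)$, which is zero if $\dim W>\dim V$. The second is checked on an atlas of $V$.

\subsection{Chow groups}

The group $\CH_*(X)$ is generated by classes $[T,E,z]$, where $T$ is projective over $X$, $E$ is a vector bundle of constant rank on $T$, and $z\in Z(E)$. The dimension of this class is $\dim z-\operatorname{rk}E$. A family of linear maps $\Phi_{T,E}$ from the groups $Z(E)$ to a fixed module defines a map on $\CH_*(X)$ provided that
\begin{itemize}
\item[(K1)] $\Phi_{T,E}$ kills divisors of rational functions on integral closed substacks of $E$;
\item[(K2)] $\Phi_{T,E'}(\rho^*z)=\Phi_{T,E}(z)$ for every surjection $\rho\colon E'\to E$ of vector bundles;
\item[(K3)] $\Phi_{T',p^*E}(z)=\Phi_{T,E}(p_*z)$ for every $X$-morphism $p\colon T'\to T$.
\end{itemize}
Indeed, in the notation of \cite[Section 2.1]{Kre}, (K1) and (K2) give maps on the groups $\widehat A_*T$. By (K3), these respect inclusions of components and kill the differences $p_{2*}\beta_2-p_{1*}\beta_1$ which form $\widehat B_*T$.

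We use the standard properties of flat pullback, projective pushforward, Chern classes and Gysin maps \cite[Theorem 2.1.12]{Kre}. Put
\[
\Pol(T)=\Sym^*_\Lambda(\Pic(T)\otimes\Lambda).
\]
An element $\theta\in\Pol(T)$ acts on $\CH_*(T)$ through first Chern classes. We omit pullbacks of such elements from the notation. We write $\PP(E)$ for the bundle of lines in $E$, and $H\in\Pol(\PP(E))$ for the class of $\OO(1)$. We record three basic facts.
\begin{itemize}
\item[(F1)] For $z\in Z(T)$, the class $L_1\cdots L_e\cap z$ is represented by $z$ on the zero section of $\bigoplus L_i$. If $s$ is a nonzero rational section of $L$ on an integral stack $V$, then $L\cap[V]=\dv(s)$.
\item[(F2)] If $q\colon\PP(E)\to T$ has relative dimension $r$, then $q_*(H^r\cap q^*\alpha)=\alpha$.
\item[(F3)] If $S$ is integral and stratified, then $[S]$ generates $\CH_{\dim S}(S)$.
\end{itemize}
For (F3), excision and the vanishing of Chow groups above the dimension reduce us to a quotient stack. There the group is the top Chow group of an integral algebraic space. See \cite[Theorem 2.1.12(iii)--(v)]{Kre}.

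\section{Chow's lemma for algebraic stacks}\label{sec:chow}

We first find a projective birational model of a proper stack, and then resolve the rational map from this model.

\begin{lemma}\label{lem:generic}
Let $Y$ be stratified, $T$ integral, and $g\colon T\to Y$ separated and representable. Then some nonempty open substack of $T$ is isomorphic over $Y$ to an open substack of an integral projective $Y$-stack.
\end{lemma}

\begin{proof}
We seek an immersion of a nonempty open substack of $T$ into the projectivization of a coherent sheaf on $Y$. Since coherent sheaves extend, we may replace $Y$ by the closure of $g(T)$ and then shrink $Y$ and $T$. So we assume that $T$ is regular and that $Y=[V/\mathrm{GL}_n]$ for an algebraic space $V$. The algebraic space $W=T\times_YV$ is the frame bundle of a vector bundle $E$ on $T$. It is therefore open in $E^{\oplus n}$, and in particular regular and integral.

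Choose generators $r_1,\dots,r_m$ of the field $k(W)$ and an effective divisor on $W$ bounding their poles. Its closure in the regular stack $E^{\oplus n}$ defines a line bundle $M$. Let $L$ be the restriction of $M$ to the zero section $T$. Then $M$ is isomorphic to the pullback of $L$: over each affine smooth chart of $T$ there is, by regularity, a unique isomorphism which is the identity along the zero section, and these isomorphisms glue. We obtain sections $s_0,\dots,s_m$ of $L|_W$ with $s_i/s_0=r_i$.

By flat base change the $s_i$ are sections of $(g_*L)|_V$. So they are sections of $\mathcal F|_V$ for some coherent $\mathcal F\subset g_*L$. On the nonempty open substack where $g^*\mathcal F\to L$ is surjective, we get a morphism $\varphi$ to the projectivization of $\mathcal F$. Let $P$ be the closure of its image. The function field of the integral space $P\times_YV$ contains all the $r_i$. Hence the base change of $\varphi$ is an isomorphism over a nonempty open subspace of $P\times_YV$. By descent, $\varphi$ is an isomorphism over the image of that subspace in $P$.
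\end{proof}

We use the following theorem of Raynaud and Gruson \cite[Corollaire 5.7.12]{RG}. If a proper morphism from an algebraic space $G$ to a Noetherian scheme $S$ is an isomorphism over an open $U\subset S$, then some blow-up of $S$ with centre disjoint from $U$ admits an $S$-morphism to $G$.

\begin{lemma}\label{lem:resolve}
Let $P$ be integral, let $G\to P$ be proper and representable, and let $s$ be a section over a nonempty open $U\subset P$. Then there is a sequence of blow-ups $B\to P$, with centres disjoint from $U$, such that $s$ extends to a $P$-morphism $B\to G$.
\end{lemma}

\begin{proof}
For any such sequence $B\to P$, the section $s$ extends over an open substack of $B$ if and only if the closure of its graph maps isomorphically onto $B$ over that open substack. Closures commute with smooth base change. Hence:
\begin{equation}\label{eq:descent}
\text{if $O\to B$ is smooth and $s$ extends to $O$, then $s$ extends to the image of $O$.}
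\end{equation}
Choose a closed subset $Z\subset P\setminus U$ which is minimal with the property that, for some $B$, the section extends to the complement of the preimage of $Z$ in $B$. Suppose that $Z\neq\emptyset$.

Let $V\to P$ be a smooth surjection from an affine scheme, and write $S_V=S\times_PV$ for any $P$-stack $S$. Apply the theorem of Raynaud and Gruson to the closure of the graph over the scheme $B_V$. We get an ideal $K$ on $B_V$, whose zero locus lies over $Z$, such that $s$ extends to the blow-up of $K$. Give $Z$ a closed substack structure thick enough that its ideal maps into $K$.

\emph{The coefficient ideal.} Choose a smooth morphism $\Spec A\to Z$ with irreducible source, and an \'etale surjection $\Spec C\to(\Spec A)_V$. After localizing $A$, generic freeness makes $C$ free modulo the nilradical of $A$. As $C$ is flat over $A$, it is then free over $A$. Let $Z^\circ\subset Z$ be the open image of $\Spec A$, and let $B^\circ\subset B$ be the complement of the preimage of $Z\setminus Z^\circ$. We claim that there is an ideal $J$ on $B^\circ$ such that, for every scheme $S\to B^\circ$,
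\begin{equation}\label{eq:content}
J\OO_S=0\quad\Longleftrightarrow\quad K\OO_{S_V}=0.
\end{equation}
By faithful flatness, the condition on the right forces $S$ to map to the closed substack $B\times_PZ^\circ$ of $B^\circ$. So it suffices to see that it is a closed condition on each affine smooth chart $\Spec D$ of $B\times_P\Spec A$. There $K$ generates an ideal in the free $D$-module $C\otimes_AD$, and the condition is the vanishing of all coordinates of all elements of this ideal. This proves the claim.

\emph{The blow-up.} Let $B'\to B$ be the blow-up of the scheme-theoretic closure of the zero locus of $J$. Take a point $x\in B'$ over $B^\circ$, and let $(R,\mathfrak m)$ be the local ring of a smooth chart of $B'$ at a point over $x$. Then $JR=(a)$ for a nonzerodivisor $a$. Applying \eqref{eq:content} to $R/(a)$, we can write $K\OO=aK'$ on $(\Spec R)_V$ for an ideal $K'$.

The closed fibre of $(\Spec R)_V\to\Spec R$ is smooth, hence reduced. If $K'$ vanished at all of its points, we would have $K\OO\subset a\mathfrak m\OO$. Then \eqref{eq:content} for $R/a\mathfrak m$ would give $a\in a\mathfrak m$, which is false. So $K$ becomes invertible on an open subscheme $O\subset B'_V$ whose image contains $x$. This subscheme maps to the blow-up of $K$, so $s$ extends to $O$. By \eqref{eq:descent}, $s$ extends near $x$. Thus $Z\setminus Z^\circ$ has the same property as $Z$, contradicting minimality.
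\end{proof}

\begin{proposition}[Chow's lemma]\label{prop:chow}
Let $Y$ be stratified, and let $T$ be integral, proper and representable over $Y$. Then there is a projective birational morphism $T'\to T$ with $T'$ integral and projective over $Y$.
\end{proposition}

\begin{proof}
Let $P$ be the projective $Y$-stack of Lemma \ref{lem:generic}, and apply Lemma \ref{lem:resolve} to $G=P\times_YT$.
\end{proof}

We call $T'$ a \emph{Chow cover} of $T$. Let $W\to V$ be a surjection of $Y$-stacks as in the proposition, with Chow covers $W'$ and $V'$. Then
\begin{equation}\label{eq:dominate}
\text{some Chow cover $W''$ of $W$ maps compatibly to both $W'$ and $V'$.}
\end{equation}
Indeed, $W'\times_VV'\to W'$ is an isomorphism over a nonempty open substack, and we take the closure of that open substack.

\section{Proper pushforward of cycles}\label{sec:push}

Throughout this section $Y$ is stratified.

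\subsection{Cycles decorated with line bundles}

Suppose first that $\Lambda=\QQ$. An admissible $Y$-stack $T$ has a relative coarse space $\pi_T\colon T\to\ol T$ (\cite{KM}, \cite[Theorem 3.1]{AOV}). The stack $\ol T$ is proper and representable over $Y$, and functorial in $T$. The map $\pi_T$ is a proper homeomorphism with $\pi_{T*}\OO_T=\OO_{\ol T}$. Smooth locally on $\ol T$, it has the form $[\Spec A/G]\to\Spec A^G$ with $G$ a finite group \cite[Lemma 2.2.3]{AV}.

A line bundle $L$ on $T$ has a generator $s$ near any given $G$-orbit in $\Spec A$, and $\bigotimes_{g\in G}gs$ is an invariant generator of $L^{\otimes|G|}$. By quasi-compactness, some power of $L$ descends to $\ol T$. Since also $\pi_{T*}\pi_T^*M=M$ for line bundles $M$, pullback identifies $\Pol(\ol T)$ with $\Pol(T)$. When $\Lambda=\ZZ$, we simply put $\ol T=T$.

\begin{proposition}\label{prop:integral}
There are linear maps
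\[
\int_{T/Y}\colon\Pol(T)\otimes Z(T)\to\CH_*(Y),
\]
one for each admissible $Y$-stack $T$, with the following properties. We write $\int_T$ when $Y$ is understood.
\begin{itemize}
\item[(a)] If $g\colon T\to Y$ is projective, then $\int_T\theta\otimes z=g_*(\theta\cap z)$.
\item[(b)] If $p\colon T'\to T$ is a $Y$-morphism and $\theta\in\Pol(T)$, then $\int_{T'}\theta\otimes z=\int_T\theta\otimes p_*z$.
\item[(c)] If $V\subset T$ is integral and closed, $L\in\Pic(T)$, and $s$ is a nonzero rational section of $L|_V$, then $\int_T\theta L\otimes[V]=\int_T\theta\otimes\dv(s)$.
\item[(d)] If $q\colon\PP(E)\to T$ has relative dimension $r$, then $\int_{\PP(E)}\theta H^r\otimes q^*z=\int_T\theta\otimes z$.
\end{itemize}
Moreover, any family of linear maps to a fixed module which satisfies (b) is determined by its values on projective $Y$-stacks.
\end{proposition}

\begin{proof}
Let $V\subset T$ be integral and closed, and let $V'$ be a Chow cover of $\ol V$, with structure map $h\colon V'\to Y$. Property (b) forces the value on $\theta\otimes[V]$ to be $\deg(\pi_V)$ times the value on $\theta\otimes[V']$. This proves the last assertion, and it tells us to define
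\[
\int_T\theta\otimes[V]=\deg(\pi_V)\,h_*(\theta\cap[V']).
\]

Let $p\colon W\to V$ be a surjection of integral admissible $Y$-stacks. Take any Chow covers $W'$ of $\ol W$ and $V'$ of $\ol V$, and choose $W''$ as in \eqref{eq:dominate}. By the projection formula, $\theta\cap[W'']$ pushes forward to $\theta\cap[W']$ and to $\deg(\ol p)\,\theta\cap[V']$. Since $\deg(\pi_W)\deg(\ol p)=\deg(p)\deg(\pi_V)$, the value for $[W]$ is $\deg(p)$ times the value for $[V]$. For $p=\mathrm{id}$ this shows that the definition is independent of the Chow cover. In general it proves (b), and (a) is the projection formula.

For (c) we may assume that $T=V$. If $\Lambda=\QQ$, we replace $L$ and $s$ by powers which descend to $\ol V$. By (b) and \eqref{eq:div}, we may then replace $V$ by $\ol V$, and $\ol V$ by a Chow cover. Now (a) and (F1) apply.

For (d) we may assume that $T$ is integral and $z=[T]$. Put $P=\PP(E)$. Choose Chow covers $P'$ of $\ol P$ and $T'$ of $\ol T$ with a compatible map $q'\colon P'\to T'$. By (F3), we have $q'_*(H^r\cap[P'])=m[T']$ for some $m\in\Lambda$. It remains to show that $m\deg(\pi_P)=\deg(\pi_T)$. This equality of numbers can be checked after pullback to an atlas of $Y$, where all stacks become Deligne--Mumford. In their usual rational intersection theory \cite{Vis}, the projection formula gives
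\[
m\deg(\pi_P)[\ol T]=\ol q_*\pi_{P*}(H^r\cap[P])=\pi_{T*}q_*(H^r\cap[P])=\deg(\pi_T)[\ol T].\qedhere
\]
\end{proof}

\subsection{Cycles on vector bundles}

We now turn cycles on vector bundles into decorated cycles, by intersecting with one divisor at a time as in \cite[Section 2.3]{Ful}.

Let $D_0\subset\dots\subset D_e$ be a chain of stacks in which $D_{i-1}$ is the zero locus of a section $s_i$ of a line bundle $M_i$ on $D_i$. Define $\partial_i\colon\Pol(D_i)\otimes Z(D_i)\to\Pol(D_{i-1})\otimes Z(D_{i-1})$ by
\[
\partial_i(\theta\otimes[V])=
\begin{cases}
\theta\otimes\dv(s_i|_V)&\text{if }V\not\subset D_{i-1},\\
\theta M_i\otimes[V]&\text{if }V\subset D_{i-1}.
\end{cases}
\]
For $z\in Z(D_e)$ put
\[
\sigma(z)=\partial_1\cdots\partial_e(1\otimes z)=\sum_{I\subset\{1,\dots,e\}}\Big(\prod_{i\in I}M_i\Big)\otimes\sigma_I(z),
\]
where $I$ records the steps at which the second case occurs. Suppose that the chain is pulled back along a morphism to $D_e$. If this morphism is flat, the maps $\sigma_I$ commute with pullback of cycles. If it is admissible, they commute with pushforward, by \eqref{eq:div}. In both cases we use that an integral stack dominating $V$ falls under the same case as $V$.

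A \emph{filtration} of a vector bundle $E$ on $T$ will mean a chain of subbundles $0=E_0\subset\dots\subset E_e=E$ whose quotients $L_i=E_i/E_{i-1}$ are line bundles. The total spaces form a chain as above, with $M_i=L_i$. So we obtain $\sigma\colon Z(E)\to\Pol(T)\otimes Z(T)$.

Let $\rho\colon E'\to E$ be a surjection whose target and kernel are filtered. Filter $E'$ by the filtration of the kernel, followed by the $\rho^{-1}(E_i)$. Then
\begin{equation}\label{eq:surj}
\sigma(\rho^*z)=\sigma(z).
\end{equation}
Indeed, since $\rho$ is flat, the first $e$ steps produce the pullback of $\sigma(z)$ to the kernel. The remaining steps undo this pullback.

\begin{lemma}\label{lem:sigma}
Let $E$ be a filtered vector bundle on $T$, and let $z\in Z(E)$.
\begin{itemize}
\item[(i)] The map $\theta\otimes y\mapsto\theta\cap y$ sends $\sigma(z)$ to $[T,E,z]\in\CH_*(T)$.
\item[(ii)] If $T$ is admissible over $Y$ and $\theta\in\Pol(T)$, then $\int_T\theta\,\sigma(z)$ is independent of the filtration. It vanishes if $z$ is rationally equivalent to zero.
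\end{itemize}
\end{lemma}

\begin{proof}
(i) The two projections $E\oplus E\to E$ induce the same pullback on cycles modulo rational equivalence \cite[Remark 2.1.5]{Kre}. So the pullback of $[T,E,z]$ to $E$ is the class of $z$, and $[T,E,z]$ is the Gysin pullback of $z$ to the zero section. This Gysin map is the composite of those for the divisors $E_{i-1}\subset E_i$. The $i$-th of these is computed by $\partial_i$. Indeed, in the first case the normal cone is the whole normal bundle over $V\cap E_{i-1}$, and in the second it is the zero section over $V$.

(ii) Consider the chain $D_i=\PP(E_i\oplus\OO)$ with $M_i=L_i\otimes\OO(1)$. Its restriction to the open substack $E\subset D_e$, which contains $D_0=T$, is the chain $(E_i)$. Let $\ol z$ be any cycle on $D_e$ which restricts to $z$. Applying Proposition \ref{prop:integral}(b) and (c) at each step gives
\begin{equation}\label{eq:thom}
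\int_T\theta\,\sigma(z)=\int_{\PP(E\oplus\OO)}\theta\prod_{i=1}^e(H+L_i)\otimes\ol z.
\end{equation}
If $z$ is the divisor of a rational function on $W\subset E$, take for $\ol z$ its divisor on the closure of $W$. Then the right side vanishes by (c), applied to the trivial line bundle.

By \eqref{eq:thom}, the integral depends on the filtration only through the unordered list of the $L_i$. Given two filtrations of $E$, use one on the target and the other on the kernel of the first projection $E\oplus E\to E$. Exchanging their roles only permutes the quotients of the resulting filtration of $E\oplus E$. By \eqref{eq:surj}, the two filtrations of $E$ therefore give the same integral.
\end{proof}

For an arbitrary vector bundle $E$ on $T$, a \emph{splitting tower} is a composite $q\colon F\to T$ of projective bundles together with a filtration of $q^*E$. The flag bundle is an example. Put $\omega_F=\prod_jH_j^{r_j}\in\Pol(F)$, where the $j$-th stage has relative dimension $r_j$ and hyperplane class $H_j$. By (F2), we have $\alpha=q_*(\omega_F\cap q^*\alpha)$ for $\alpha=[T,E,z]$. Together with Lemma \ref{lem:sigma}(i), this gives the following.

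\begin{corollary}\label{cor:generate}
For any stack $X$, the group $\CH_*(X)$ is generated by the classes $p_*(\theta\cap z)$, where $p\colon T\to X$ is projective, $\theta\in\Pol(T)$ and $z\in Z(T)$.
\end{corollary}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be admissible. There is a unique linear map $f_*\colon\CH_*(X)\to\CH_*(Y)$ such that
\begin{equation}\label{eq:main}
f_*p_*(\theta\cap z)=\int_{T/Y}\theta\otimes z
\end{equation}
for every projective $p\colon T\to X$ and all $\theta$ and $z$. It preserves dimensions.
\end{theorem}

\begin{proof}
Uniqueness and the statement on dimensions follow from Corollary \ref{cor:generate}. For existence, let $E$ be a vector bundle on an admissible $Y$-stack $T$. Choose a splitting tower $q\colon F\to T$ and put
\[
\Phi_{T,E}(z)=\int_F\omega_F\,\sigma(q^*z).
\]
By Lemma \ref{lem:sigma}(ii), the filtration does not matter. By Proposition \ref{prop:integral}(d), adding a stage to the tower does not change the value. The fibre product of two towers is a tower over each of them, so $\Phi_{T,E}$ is independent of all choices.

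Projective $X$-stacks are admissible over $Y$, and we check the three relations for them. Relation (K1) is Lemma \ref{lem:sigma}(ii). For (K2), choose a tower on which both $E$ and $\ker\rho$ are filtered, and use \eqref{eq:surj}. For (K3), pull back a tower from $T$ to $T'$. The maps $q^*$ and $\sigma_I$ commute with pushforward of cycles, so Proposition \ref{prop:integral}(b) applies. Thus the $\Phi_{T,E}$ define a map $f_*$.

It suffices to check \eqref{eq:main} for $\theta=L_1\cdots L_e$. By (F1), the class $\theta\cap z$ is represented by $z$ on the zero section of $\bigoplus L_i$, and $\sigma$ sends this cycle to $\theta\otimes z$.
\end{proof}

\subsection{Properties of proper pushforward}

\begin{proposition}\label{prop:properties}
Let $f\colon X\to Y$ be admissible.
\begin{itemize}
\item[(i)] The map $f_*$ extends the pushforward of cycles, and it is Kresch's pushforward if $f$ is projective. For $\eta\in\Pol(Y)$ we have $f_*(\eta\cap\alpha)=\eta\cap f_*\alpha$.
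\item[(ii)] If $g\colon Y\to S$ is admissible and $S$ is stratified, then $(gf)_*=g_*f_*$.
\item[(iii)] If $u\colon Y'\to Y$ is flat of constant relative dimension and $Y'$ is stratified, then $u^*f_*=f'_*u^*$.
\item[(iv)] Let $i\colon B'\to B$ be a regular local immersion or, more generally, a representable lci morphism. If $Y\to B$ is any morphism and $Y'=Y\times_BB'$, then $i^!f_*=f'_*i^!$.
\end{itemize}
In (iii) and (iv), a prime denotes base change from $Y$ to $Y'$.
\end{proposition}

\begin{proof}
The first sentence of (i) follows from \eqref{eq:main} and Proposition \ref{prop:integral}(a),(b). By \eqref{eq:main} and Corollary \ref{cor:generate}, the rest of (i), (ii) and (iii) follow from the identities
\[
\eta\cap\int_{T/Y}\theta\otimes z=\int_{T/Y}\eta\theta\otimes z,\qquad
g_*\int_{T/Y}=\int_{T/S},\qquad
u^*\int_{T/Y}\theta\otimes z=\int_{T'/Y'}\theta\otimes u^*z.
\]
As $T$ ranges over admissible $Y$-stacks, both sides of each identity satisfy Proposition \ref{prop:integral}(b). By the last assertion of that proposition, we may assume that $T$ is projective over $Y$. Then the second identity is \eqref{eq:main} for $g$, and the other two are properties of projective pushforward.

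The proof of (iv) is the same. For a $Y$-stack $T$, let $\nu\colon N_T\to T'$ be the pullback of the normal bundle of $i$. In the lci case this is a vector bundle stack. In either case $N_Y$ is stratified. Define $C\colon Z(T)\to Z(N_T)$ by sending $[V]$ to the cycle of the normal cone of $V'\to V$. For admissible $T$, the map $\nu^*$ is an isomorphism, and the construction of the Gysin map \cite[Sections 3.1 and 5.1]{Kre} gives
\[
\nu^*i^!(\theta\cap z)=\theta\cap C(z).
\]

The map $C$ commutes with admissible pushforward, by the argument of \cite[Proposition 4.2]{Ful}. To recall it, note that the assertion is smooth local, so we may assume that $i$ is a closed immersion. Let $W\to V$ be an admissible surjection of integral stacks, and let $M^\circ_W$ and $M^\circ_V$ be their deformations to the normal cone. Then $M^\circ_W$ is closed in $M^\circ_V\times_VW$, so $M^\circ_W\to M^\circ_V$ is an admissible surjection of the same degree as $W\to V$. Now apply \eqref{eq:div} to the deformation parameter.

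It follows that both sides of
\[
\nu^*i^!\int_{T/Y}\theta\otimes z=\int_{N_T/N_Y}\theta\otimes C(z)
\]
satisfy Proposition \ref{prop:integral}(b). They agree for projective $T$, hence for all $T$. Write $f_N\colon N_X\to N_Y$ for the base change of $f$. By \eqref{eq:main} and (iii), we get $\nu^*i^!f_*=f_{N*}\nu^*i^!=\nu^*f'_*i^!$, which proves (iv).
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\begin{remark}\label{rem:lft}
For a stack locally of finite type, the Chow groups of \cite[Appendix A]{BS} are the inverse limits over open substacks of finite type. By (iii) for open immersions, the pushforward and its properties pass to these limits.
\end{remark}

\begin{remark}
Our map is the one constructed in \cite{BS}. Let $S\to Y$ be projective, let $E$ be a vector bundle on $S$, and put $T=X\times_YS$. The proof of (K3) applies to $T\to S$, and gives $f_*[T,E|_T,z]=\Phi_{S,E}(f_*z)=[S,E,f_*z]$. This is the formula that defines the pushforward there.
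\end{remark}

\section{The tautological rings of stacks of prestable curves}\label{sec:taut}

We now take $\Lambda=\QQ$ and allow stacks locally of finite type, as in Remark \ref{rem:lft}.

\subsection{Definitions}

Fix a commutative monoid in which $0$ is indecomposable and each element has finitely many decompositions as a sum of two elements. The stack $\M_{g,n,a}$ parameterizes prestable curves whose components carry values in this monoid with sum $a$, such that the components of value $0$ are stable. It is \'etale over $\M_{g,n}$, and the forgetful map $\pi\colon\M_{g,n+1,a}\to\M_{g,n,a}$ is its universal curve \cite[Propositions 2.0.2 and 2.1.1]{Cos}. We exclude $(g,n)=(1,0)$, so these stacks are smooth and stratified.

Let $\psi_i$ be the cotangent class at the $i$-th marking, and put $\kappa_m=\pi_*(\psi_{n+1}^{m+1})$. A prestable graph $\Gamma$ with values at its vertices has a gluing map
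\[
\xi_\Gamma\colon\M_\Gamma=\prod_v\M_{g(v),n(v),a(v)}\to\M_{g,n,a}.
\]
A \emph{decorated stratum class} is a class $[\Gamma,\alpha]=\xi_{\Gamma*}\alpha$, where $\alpha$ is a monomial in the $\psi$ and $\kappa$-classes of the factors. On $\M_\Gamma$ itself we use exterior products of such classes.

\subsection{Intersections and functoriality}

\begin{lemma}\label{lem:formal}
Assume that all stacks below are stratified.
\begin{itemize}
\item[(i)] If $f$ is a proper representable morphism of smooth stacks, then $f_*(f^*\alpha\cdot\beta)=\alpha\cdot f_*\beta$.
\item[(ii)] Let $s\colon U\to X$ and $t\colon W\to X$ be flat of the same relative dimension. Let $c\colon U\to W$ be a proper representable $X$-morphism with $c_*[U_x]=[W_x]$ for all geometric points $x$ of $X$. Then $c_*s^*=t^*$ on $\CH_*(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the stacks are of finite type, and test on a class $\alpha=p_*(\theta\cap[V])$ with $V$ integral, by Corollary \ref{cor:generate}.

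(i) Exterior product with $\alpha$ is the composite of a flat pullback, the action of $\theta$, and a projective pushforward. So $(\mathrm{id}\times f)_*(\alpha\times\beta)=\alpha\times f_*\beta$. Now apply Proposition \ref{prop:properties}(iv) to the diagonal.

(ii) Both sides commute with $p_*$ and with $\theta$, and the hypothesis is stable under base change. So we may assume that $X=V$ and $\alpha=[V]$. The claim is then an equality of cycles whose components dominate $V$, and it holds on the generic fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
\emph{Gluing maps.} A composite of gluing maps is a gluing map, which describes the gluing pushforwards. Let $\Gamma_v$ be obtained from $\Gamma$ by adding the leg $n+1$ at the vertex $v$, and let $\pi_v\colon\M_{\Gamma_v}\to\M_\Gamma$ forget this leg. Then $\coprod_v\M_{\Gamma_v}$ is a partial normalization of the pullback of the universal curve along $\xi_\Gamma$. Proposition \ref{prop:properties} and Lemma \ref{lem:formal}(ii) give
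\begin{equation}\label{eq:glue}
\pi^*\xi_{\Gamma*}\alpha=\sum_v\xi_{\Gamma_v*}\pi_v^*\alpha,\qquad
\xi_\Gamma^*\kappa_m=\sum_v\kappa_{v,m}.
\end{equation}
We also have $\xi_\Gamma^*\psi_i=\psi_i$.

Let $A$ and $B$ be two graphs. To lift a family of curves along $\xi_A$ is to choose disjoint sections of its nodal locus, with ordered branches, which cut the curves into pieces as prescribed by $A$. The nodal locus is finite and unramified over the base. Hence so is $\xi_A$, and any two such sections agree on an open and closed subset. Taking the union of the nodes chosen for $A$ and for $B$ therefore identifies the fibre product of $\xi_A$ and $\xi_B$ with $\coprod\M_\Gamma$. Here $\Gamma$ runs over the finitely many isomorphism classes of graphs with contractions to $A$ and $B$ such that no edge is contracted by both, as in \cite[Appendix A]{GP}.

By the deformation theory of nodes, each edge $(h,h')$ contributes a line bundle of class $-\psi_h-\psi_{h'}$ to the normal bundle of a gluing map. The excess intersection formula gives
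\begin{equation}\label{eq:excess}
\xi_A^*[B,\beta]=\sum_\Gamma(\xi_{\Gamma\to A})_*\Big(\xi_{\Gamma\to B}^*\beta\prod_{(h,h')\in E(A)\cap E(B)}(-\psi_h-\psi_{h'})\Big).
\end{equation}
Together with \eqref{eq:glue}, this describes gluing pullbacks. It also describes products, since $[A,\alpha]\cdot[B,\beta]=\xi_{A*}(\alpha\cdot\xi_A^*[B,\beta])$.

\emph{Forgetful pullbacks.} Let $D_i\subset\M_{g,n+1,a}$ be the $i$-th section of $\pi$. It is the stratum on which the markings $i$ and $n+1$ lie on a rational component of value $0$ with three special points. Thus $\psi_iD_i=\psi_{n+1}D_i=0$, and $D_iD_j=0$ for $i\neq j$. Near the locus where the two markings collide, the $(n+1)$-pointed curve is the blow-up of that locus in a smooth family. Hence $\psi_i=\pi^*\psi_i+D_i$. For $\psi^b=\prod_{i\le n}\psi_i^{b_i}$ it follows that
\begin{equation}\label{eq:psi}
\psi^b=\pi^*\psi^b+\sum_{b_i>0}D_i\,\pi^*(\psi^b/\psi_i).
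\end{equation}

Let $\pi_1$ and $\pi_2$ be the maps on $\M_{g,n+2,a}$ which forget the markings $n+1$ and $n+2$. On each fibre of $\pi_1$, the map $(\pi_1,\pi_2)$ to the fibre square of $\pi$ contracts at most one component and is birational on the others. So Lemma \ref{lem:formal}(ii) gives $\pi^*\pi_*=\pi_{2*}\pi_1^*$. Apply this to $\psi_{n+2}^{m+1}$ and use \eqref{eq:psi} for $\pi_1$. The divisor that appears is a section of both $\pi_1$ and $\pi_2$, so
\begin{equation}\label{eq:kappa}
\pi^*\kappa_m=\kappa_m-\psi_{n+1}^m.
\end{equation}
Equations \eqref{eq:glue}--\eqref{eq:kappa} describe all forgetful pullbacks.

\emph{Forgetful pushforwards.} Let $v$ be the vertex of $\Gamma$ that carries the leg $n+1$. Let $\Gamma'$ be obtained by removing this leg and stabilizing. If $v$ becomes unstable, its factor of $\M_\Gamma$ is a point and $\pi\xi_\Gamma=\xi_{\Gamma'}$. Otherwise $\pi\xi_\Gamma=\xi_{\Gamma'}\pi_v$. So it suffices to push forward monomials in the $\psi$ and $\kappa$-classes. We remove the $\kappa$-classes using \eqref{eq:kappa} and Lemma \ref{lem:formal}(i). Then \eqref{eq:psi} gives
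\[
\pi_*(\psi^b\psi_{n+1}^{m+1})=\psi^b\kappa_m\quad(m\ge0),\qquad
\pi_*(\psi^b)=\sum_{b_i>0}\psi^b/\psi_i.
\]

The spans of the classes $[\Gamma,\alpha]$ thus form a system of unital subalgebras that is closed under all the operations. In particular they contain the tautological rings. Conversely, $D_i$ is a gluing pushforward and $\psi_i=-\pi_*(D_i^2)$. Hence $\psi_i$, $\kappa_m$ and all classes $[\Gamma,\alpha]$ are tautological.
\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[AOV]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. 20 (2011), 399--477.

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.

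\bibitem[BS]{BS} Y. Bae and J. Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J. Skowera, Forum Math. Sigma 10 (2022), e28; arXiv:2012.09887.

\bibitem[CI]{CI} A. Cela and A. Iribar L\'opez, \emph{Bivariant Chow groups of algebraic stacks}, arXiv:2612.26845.

\bibitem[Cos]{Cos} K. Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006), 561--601.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003), 93--109.

\bibitem[KM]{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.

\bibitem[Kha]{Kha} A. A. Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332, version of November 2026.

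\bibitem[Kre]{Kre} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[LM]{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Ryd]{Ryd} D. Rydh, \emph{Functorial flatification of proper morphisms}, arXiv:2501.08394.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Sum]{Sum} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Vis]{Vis} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}
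\end{document}
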